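# A short proof that restricted volumes tend to zero along components of the augmented base locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ein, Lazarsfeld, Mustață, Nakamaye and Popa proved that if $V$ is an irreducible component of the augmented base locus of an $\mathbf R$-divisor $D$, then $\operatorname{vol}_{X|V}(D')\to0$ as $D'\to D$. We give a short proof of the full statement, using Nadel vanishing, differentiation of sections and a pigeonhole argument in a finite-dimensional algebra. The proof also gives a rate of convergence.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge1$. Line bundles are written additively. For real divisor classes, $\alpha\prec\beta$ means that $\beta-\alpha$ is ample. After clearing denominators, the definition of the augmented base locus of an $\mathbf R$-divisor $D$ reads
$$\mathbf B_+(D)=\bigcap\big\{\operatorname{Bs}|M| \;:\; M \text{ a line bundle with } M\prec\lambda D \text{ for some }\lambda>0\big\}.\tag{1}$$
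Since ampleness is open, it does not matter whether $\lambda$ is real or rational.

For a subvariety $V$ of dimension $d$, let $h^0(X|V,L)$ be the rank of $H^0(X,L)\to H^0(V,L|_V)$. The restricted volume of a $\mathbf Q$-divisor $E$ is
$$\operatorname{vol}_{X|V}(E)=\limsup_{m\to\infty}\frac{h^0(X|V,mE)}{m^d/d!},$$
where $m$ runs over the integers with $mE$ integral.

The following is the main result of [ELMNP] (Theorems 5.7, C and 5.2(b) there).

**Theorem 1.**

**(a)** *Let $D$ be an $\mathbf R$-divisor and $V$ an irreducible component of $\mathbf B_+(D)$. Then $\dim V>0$, and $\operatorname{vol}_{X|V}(D_j)\to0$ for every sequence of $\mathbf Q$-divisors $D_j$ whose numerical classes converge to that of $D$.*

**(b)** *If $D$ is a $\mathbf Q$-divisor, then $\mathbf B_+(D)$ is the union of the positive-dimensional subvarieties $V$ with $\operatorname{vol}_{X|V}(D)=0$.*

**(c)** *Let $\dim V>0$. Then $\operatorname{vol}_{X|V}$ induces a continuous function on the set of classes $\xi\in N^1(X)_{\mathbf R}$ such that $V$ is not properly contained in a component of $\mathbf B_+(\xi)$. This function vanishes at $\xi$ if and only if $V$ is a component of $\mathbf B_+(\xi)$.*

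### Previous work

The substance of the theorem is (a). The proof in [ELMNP] builds on Nakamaye [N2]. It uses a generalized Fujita approximation theorem, a description of restricted volumes by separation of jets at many points, and the continuity of asymptotic Samuel multiplicities. It also needs a subtraction procedure on nonreduced schemes, and a further argument when $\mathbf B_+(D)$ is reducible.

Boucksom, Cacciola and Lopez [BCL] found a short proof of (b), valid on normal varieties in any characteristic. Lopez [Lo] extended it to a version of the restricted volume for $\mathbf R$-divisors. These results concern $D$ itself. As [BCL] emphasize, the limit statement (a) is much stronger, and they do not recover it.

Other proofs of (a) are known in special cases:

- For nef $D$, it amounts to Nakamaye's theorem [N1]. See Birkar [Bi] and Collins–Tosatti [CT1] for proofs covering real classes.
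- Collins and Tosatti [CT2] treat classes with a Zariski decomposition. For general $\mathbf R$-divisors they invoke [ELMNP].
- For $V$ a divisor, it follows from the differentiability of the volume, due to Boucksom, Favre and Jonsson [BFJ]. See [To] for the Kähler analogue, due to Witt Nyström and Vu.

I know of no proof of (a) in general other than the original one.

### What is new

We give a direct proof of the following estimate, which implies (a) at once.

**Theorem 2.** *Let $D$ be an $\mathbf R$-divisor and $V$ an irreducible component of $\mathbf B_+(D)$, of dimension $d$ and codimension $c$. There are an ample line bundle $A$ and a constant $C\ge1$ with the following property. For all integers $k\ge2$, $a\ge1$ and $m\ge Cak^{k^c}$, and every line bundle $L\prec mD+aA$,*
$$h^0(X|V,L)\le C\,m^d/k .$$

This also gives the rate $\operatorname{vol}_{X|V}(D')=O\big(|\log\|D'-D\||^{-1/(c+1)}\big)$, which is not claimed to be sharp.

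The proof uses none of the ingredients of the original proof listed above, and no result of [ELMNP] or [BCL]. The only substantial input is Nadel vanishing, including its special case, Kodaira vanishing.

The overall plan is Nakamaye's [N2]: count sections on a thickening of $V$, subtract an ample divisor, lift to $X$, and contradict a lower bound for the order of vanishing along $V$. The difficulty is that the sections to be lifted must respect the base ideal $\mathfrak c$ of $L$, which varies with $L$. Two new observations deal with this.

1. Lowering the exponent of $\mathfrak c$ from $1$ to $1-1/k$ lets us ignore everything beyond a thickening $k$ times larger than the one we started with (Step 1 in §4).
2. For a thickness chosen by the pigeonhole principle, the number of remaining conditions has a bound independent of $\mathfrak c$ (Lemma 4).

## 2. Preliminaries

A section of a line bundle *lies in* an ideal sheaf if its local equations do. We write $(h)$ for the ideal sheaf of a section $h$, and $\operatorname{ord}_V$ for the order of vanishing at the generic point of $V$. A general section of a globally generated line bundle is a nonzerodivisor on any given coherent sheaf, since it avoids the finitely many associated points.

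### Multiplier ideals

Let $\mathfrak a\neq0$ be an ideal sheaf, $k\ge1$ an integer, and $\mathcal J=\mathcal J(\mathfrak a^{1/k})$ the multiplier ideal. We use three facts.

- **(J1)** If a local function $f$ satisfies $f^k\in\mathfrak a$, then $f\in\mathcal J$.
- **(J2)** If $V$ has codimension $c\ge1$, then $\operatorname{ord}_V\mathcal J>\frac1k\operatorname{ord}_V\mathfrak a-c$.
- **(J3)** If $P$ and $M$ are line bundles with $\mathfrak a\otimes P$ globally generated and $M\succ K_X+\frac1kP$, then $H^1(X,\mathcal J\otimes M)=0$.

The first two are immediate from the definition. For (J2), use the divisor obtained by blowing up $V$, which has discrepancy $c-1$. The third is Nadel vanishing [La, Corollary 9.4.15].

### Fixed data

Fix $D$ and a component $V$ of $\mathbf B_+(D)$, with ideal sheaf $\mathcal I_V$. Choose a very ample $A\succ D$ such that:

- **(A1)** $H^1(X,A)=0$, and $T_X\otimes A$ and $\mathcal I_V\otimes A$ are globally generated.
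- **(A2)** Every line bundle $G\succ A$ is globally generated.
- **(A3)** For every real class $\xi$ there is a line bundle $M$ with $K_X+\xi\prec M\prec\xi+A$.

Any large multiple of a very ample bundle $A_0$ will do. Property (A1) is Serre's theorem. Property (A2) holds once $A\succ K_X+nA_0$, by Kodaira vanishing and Castelnuovo–Mumford regularity. Property (A3) holds once the set $\{\eta: K_X\prec\eta\prec A\}$ contains a ball so large that all its translates meet the lattice of integral classes. Put
$$S=\bigoplus_{i\ge0}S_i,\qquad S_i=H^0(X,iA).$$

If $V\ne X$, we also fix a line bundle $N$, an ideal sheaf $\mathfrak b$ with zero set $\mathbf B_+(D)$, and a number $r>0$, such that
$$\mathfrak b\otimes N\text{ is globally generated},\qquad N\prec rD-3A,\qquad \operatorname{ord}_V\mathfrak b\ge n+1.\tag{2}$$

To find them, note that finitely many bundles $M_i\prec\lambda_iD$, with $\lambda_i$ rational, suffice in (1). Take a $\mathbf Q$-divisor $D_0\prec D$ so close to $D$ that $M_i\prec\lambda_iD_0$ for all $i$. A sufficiently divisible multiple $N_0$ of $D_0$ has $\operatorname{Bs}|N_0|\subseteq\operatorname{Bs}|M_i|$ for all $i$, so $\operatorname{Bs}|N_0|=\mathbf B_+(D)$ by (1). For $p\gg0$, take $N=pN_0$ and let $\mathfrak b$ be the $p$-th power of the base ideal of $|N_0|$.

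### Differentiation

The next lemma is a simple form of the differentiation argument of [ELN] and [N2, Lemma 1.4].

**Lemma 3.** *Let $M$ be a line bundle and $t\ge0$ an integer with $M+tA\prec\lambda D$ for some $\lambda>0$. Then every $u\in H^0(X,M)$ has $\operatorname{ord}_Vu>t$.*

*Proof.* Let $u\neq0$ and $j=\operatorname{ord}_Vu$. By (1) we have $j\ge1$, which settles the case $t=0$. By induction on $t$, it suffices to find a section of $M+A$ of order $j-1$.

As $T_X\otimes A$ is globally generated, some $\partial\in H^0(T_X\otimes A)$ lowers the order of a local equation of $u$ along $V$ by exactly one. Let $u_\mu=\gamma_{\mu\nu}u_\nu$ be the local equations of $u$. Since $H^1(X,A)=0$, the cocycle $\partial\gamma_{\mu\nu}/\gamma_{\mu\nu}$ equals $\varphi_\nu-\varphi_\mu$ for local sections $\varphi_\mu$ of $A$. The expressions $\partial u_\mu+\varphi_\mu u_\mu$ then glue to the required section. ∎

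## 3. The pigeonhole lemma

**Lemma 4.** *Let $R$ be a finite-dimensional commutative $\mathbf C$-algebra, $I\subseteq R$ an ideal, and $z_1,\dots,z_c\in R$. Put $Z_t=(z_1^t,\dots,z_c^t)$. For all integers $a\ge1$ and $k\ge2$ there is $t\in\{ak^j:0\le j<k^c\}$ such that*
$$\dim\frac{I+Z_{kt}}{IZ_t+Z_{kt}}\le 2\,t^c\dim R/Z_1 .$$

*Proof.* Write $\ell(Q)=\dim R/Q$ for an ideal $Q$. We use the monomial filtration familiar from multiplicity theory.

Start with $Z_t$ and adjoin the monomials $z^\alpha$, for $\alpha\in\{0,\dots,t-1\}^c$, one at a time in order of decreasing $|\alpha|$. This gives a chain of ideals ending at $R$. Each successive quotient is cyclic and killed by $Z_1$, so
$$\ell(Z_t)\le t^c\ell(Z_1).$$

Now start with $IZ_t+Z_{kt}$ and adjoin the monomials $z^{t\alpha}$, for $\alpha\in\{0,\dots,k-1\}^c$, in the same way. Each successive quotient is cyclic and killed by $Z_t$. For $\alpha\ne0$ it is also killed by $I$, because $z^{t\alpha}\in Z_t$. Hence
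$$\ell(IZ_t+Z_{kt})\le \ell(Z_t)+k^c\,\ell(I+Z_t).$$

Put $\nu(t)=\ell(I+Z_t)/t^c$, so that $0\le\nu(t)\le\ell(Z_1)$. Subtracting $\ell(I+Z_{kt})$ from the last inequality and dividing by $t^c$ gives
$$t^{-c}\dim\frac{I+Z_{kt}}{IZ_t+Z_{kt}}\le \ell(Z_1)+k^c\big(\nu(t)-\nu(kt)\big).$$
The sum of $\nu(t)-\nu(kt)$ over the $k^c$ given values of $t$ telescopes, and is at most $\ell(Z_1)$. So one of its terms is at most $\ell(Z_1)/k^c$. ∎

## 4. Proof of Theorem 2

### The case $V=X$

Here $m\ge ak$, and $H^0(L-aA)=0$ by (1). Choose $0\ne h\in S_a$. By (A2) there is $\sigma\in H^0(3mA-L)$ which is a nonzerodivisor on $\mathcal O_X/(h)$. Multiplication by $\sigma$ embeds $H^0(L)$ in $S_{3m}/hS_{3m-a}$. This space has dimension $O(am^{n-1})$, and $am^{n-1}\le m^n/k$.

From now on we assume $c\ge1$.

### Choices independent of $k,a,m,L$

Take general sections $y_1,\dots,y_c\in H^0(\mathcal I_V\otimes A)$. By (A1), they form a regular system of parameters at the generic point of $V$, and their common zero set has dimension $d$. Take also $y_0\in S_1$ with $\operatorname{ord}_Vy_0=0$.

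Since $V$ is an irreducible *component* of the zero set of $\mathfrak b$, some colon ideal $(\mathfrak b:\mathcal I_V^{e_0})$ is trivial at the generic point of $V$. So for $e\gg0$ there is $g\in S_e$ with
$$\operatorname{ord}_Vg=0,\qquad g\,\mathcal I_V^e\subseteq\mathfrak b .$$
This is the only use of the hypothesis that $V$ is a component. We take $e$ so large that $K_X+eA$ and $N+eA$ are also ample.

Put $z_i=y_i^e$, and let $\mathfrak z_t$ be the ideal sheaf generated by $z_1^t,\dots,z_c^t$. Then
$$g^t\mathfrak z_t\subseteq\mathfrak b^t\qquad\text{for all }t\ge1.\tag{3}$$

### Choices depending on $k,a,m,L$

Let $m\ge(3e+3)ak^{k^c}$ and $L\prec mD+aA$. We may assume $H^0(L)\neq0$. Let $\mathfrak c$ be the base ideal of $|L|$, and put
$$T=\{ak^j:0\le j<k^c\},\qquad q=\lceil 2m/k\rceil\le 3m/k.$$
Every $t\in T$ satisfies
$$a\le t,\qquad (3e+3)t\le m/k,\qquad L\prec(m+t)A.\tag{4}$$

For $t\in T$ let
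$$\mathcal J_t=\mathcal J\big((\mathfrak c^{k-1}\mathfrak b^{kt})^{1/k}\big).$$
Choose a general $h\in S_q$. It is a nonzerodivisor on $\mathcal O_X/\mathfrak z_1$, and on $\mathcal O_X/(\mathfrak c+\mathfrak z_{kt})$ and $\mathcal O_X/\mathcal J_t$ for all $t\in T$. Finally put
$$\mathfrak a_t=\mathfrak c\,\mathfrak z_t+\mathfrak z_{kt}+(h).$$

### Step 1: a lower bound for the order of vanishing

*Claim. If $t\in T$ and $s\in H^0(L+tA)$ lies in both $\mathfrak c$ and $\mathfrak a_t$, then $\operatorname{ord}_Vs>t$.*

Write locally $s=s_1+s_2+hs_3$, with $s_1\in\mathfrak c\,\mathfrak z_t$ and $s_2\in\mathfrak z_{kt}$. Then $hs_3\in\mathfrak c+\mathfrak z_{kt}$, so $s_3\in\mathfrak c+\mathfrak z_{kt}$ by the choice of $h$. After changing $s_2$ we may assume $s_3\in\mathfrak c$, and then $s_2\in\mathfrak c\cap\mathfrak z_{kt}$. By (3), both
$$(g^ts_1)^k\qquad\text{and}\qquad(g^ts_2)^k=s_2^{k-1}\cdot g^{kt}s_2$$
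lie in $\mathfrak c^{k-1}\mathfrak b^{kt}$. By (J1), it follows that $g^ts$ lies in $\mathcal J_t+(h)$.

Put $\xi=(1-\frac1k)L+tN$. By (A3), choose a line bundle $M$ with $K_X+\xi\prec M\prec\xi+A$. It has three properties.

1. $H^1(\mathcal J_t\otimes M)=0$, by (J3).
2. $M+tA\prec\big((1-\frac1k)m+tr\big)D$. This follows from $L\prec mD+aA$, $N\prec rD-3A$ and $1\le a\le t$.
3. The bundle $G=M+qA-L-(e+1)tA$ is globally generated. Indeed, by (4) and the choice of $e$,
$$G\succ K_X+tN-\tfrac1kL+\big(q-(e+1)t\big)A\succ\big(\tfrac mk-(3e+2)t\big)A.$$
The last coefficient is at least $1$ by (4), so (A2) applies.

Choose $\sigma\in H^0(G)$ with $\operatorname{ord}_V\sigma=0$. Then $\sigma g^ts$ is a section of $M+qA$ lying in $\mathcal J_t+(h)$. As $h$ is a nonzerodivisor on $\mathcal O_X/\mathcal J_t$, the sequence
$$0\to\mathcal J_t\otimes M\to M\oplus\big(\mathcal J_t\otimes(M+qA)\big)\to\big(\mathcal J_t+(h)\big)\otimes(M+qA)\to0$$
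is exact, where the maps are $w\mapsto(w,-hw)$ and $(u,v)\mapsto hu+v$. By property 1,
$$\sigma g^ts=hu+v,\qquad u\in H^0(M),\quad v\in H^0\big(\mathcal J_t\otimes(M+qA)\big).$$

Property 2 and Lemma 3 give $\operatorname{ord}_Vu>t$. By (J2) and (2), we have $\operatorname{ord}_Vv>t(n+1)-c\ge t$. Since $\operatorname{ord}_V(\sigma g^t)=0$, the claim follows.

### Step 2: many sections outside $\mathfrak a_t$

Let $W\subseteq H^0(X,L)$ be a complement to the kernel of restriction to $V$. For $t\in T$, let $W_t\subseteq H^0(L+tA)$ consist of the sums
$$\sum_{|\alpha|\le t}w_\alpha\,y_0^{t-|\alpha|}y_1^{\alpha_1}\cdots y_c^{\alpha_c},\qquad w_\alpha\in W.$$
At the generic point of $V$, each nonzero $w_\alpha$ is a unit and $y_1,\dots,y_c$ is a regular system of parameters. So the order of such a sum is the least $|\alpha|$ with $w_\alpha\ne0$. In particular,
$$\dim W_t=\binom{t+c}{c}\dim W\ge\frac{t^c}{c!}\,h^0(X|V,L).\tag{5}$$
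Every nonzero element of $W_t$ lies in $\mathfrak c$ and has order at most $t$. By Step 1, it does not lie in $\mathfrak a_t$.

### Step 3: the count

Consider the finite-dimensional graded algebra
$$R=S/(hS+S_{>3m}).$$
Let $I\subseteq R$ be the image of $\bigoplus_iH^0(\mathfrak c\otimes iA)$. Let $t\in T$ be given by Lemma 4, applied to $I$ and the images of $z_1,\dots,z_c$.

Let $2m<i\le3m$. By (4) and (A2), the bundle $iA-L-tA$ is globally generated. Choose a section $\sigma_i$ of it which is a nonzerodivisor on $\mathcal O_X/\mathfrak a_t$. For $0\ne s\in W_t$, the section $\sigma_is\in S_i$ lies in $\mathfrak c$ but not in $\mathfrak a_t$. Its class in $R$ therefore lies in $I$ but not in $IZ_t+Z_{kt}$.

Thus $W_t$ embeds in $m$ different graded pieces of $(I+Z_{kt})/(IZ_t+Z_{kt})$. By (5) and Lemma 4,
$$m\cdot\frac{t^c}{c!}\,h^0(X|V,L)\le2\,t^c\dim R/Z_1.\tag{6}$$

It remains to bound $\dim R/Z_1$. The graded ring $\bar S=S/(z_1,\dots,z_c)$ does not depend on $k,a,m,L$. There is a fixed $i_0$ such that $\bar S_i=H^0\big((\mathcal O_X/\mathfrak z_1)\otimes iA\big)$ for $i\ge i_0$. So $\dim\bar S_i=O(i^d)$, and multiplication by $h$ is injective on $\bar S_i$ for $i\ge i_0$. Therefore
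$$\dim R/Z_1=\sum_{i\le3m}\dim(\bar S/h\bar S)_i\le\sum_{i<i_0}\dim\bar S_i+\sum_{3m-q<i\le3m}\dim\bar S_i\le C_1\,q\,m^d,$$
with $C_1$ independent of $k,a,m,L$.

Substituting in (6) and using $q\le3m/k$, we obtain
$$h^0(X|V,L)\le6\,c!\,C_1\,m^d/k .$$
This proves Theorem 2 with $C=\max(3e+3,\ 6\,c!\,C_1)$. ∎

## 5. Proof of Theorem 1

**Part (a).** Suppose first that $V$ is a point. By (2), (J1) and (J2), it is an isolated point of the scheme defined by $\mathcal J(\mathfrak b)$. Take a line bundle $M$ with $K_X+N\prec M\prec N+A$. By (J3), every section of $M$ on this scheme lifts to $X$, so $V\not\subseteq\operatorname{Bs}|M|$. But $M\prec rD$, which contradicts (1). Hence $d>0$.

Given $k\ge2$, put $\varepsilon_k=1/(2Ck^{k^c})$. Let $D'$ be a $\mathbf Q$-divisor with $D'\prec D+\varepsilon_kA$. This condition defines a neighbourhood of the class of $D$. For all large $m$ with $mD'$ integral, Theorem 2 applies to $L=mD'$ and $a=\lceil\varepsilon_km\rceil\le2\varepsilon_km$. It gives
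$$\operatorname{vol}_{X|V}(D')\le d!\,C/k .$$
As $k$ is arbitrary, (a) follows. The rate stated in the introduction follows from $k^{k^c}\le\exp(k^{c+1})$.

**Elementary properties.** Parts (b) and (c) are formal consequences of (a). For completeness we include the standard facts needed.

The limsup defining $\operatorname{vol}_{X|V}(E)$ does not change if $m$ is restricted to the multiples of a given integer $p$. Indeed, in each residue class modulo $p$, fix if possible an $m_0$ such that $m_0E$ has a section not vanishing on $V$. Multiplication by the $(p-1)$-st power of this section gives
$$h^0(X|V,mE)\le h^0\big(X|V,(m+(p-1)m_0)E\big),$$
and $p$ divides $m+(p-1)m_0$ when $m\equiv m_0\pmod p$. Consequently $\operatorname{vol}_{X|V}$ is homogeneous of degree $d$. It also does not decrease when one adds a $\mathbf Q$-divisor whose stable base locus does not contain $V$.

Let $U$ be the set of classes $\xi$ with $V\not\subseteq\mathbf B_+(\xi)$. By (1), $U$ is an open cone. A $\mathbf Q$-divisor $E$ with class in $U$ can be written as $M/\lambda+H$, where $V\not\subseteq\operatorname{Bs}|M|$, $\lambda>0$ is rational and $H$ is an ample $\mathbf Q$-divisor. So the stable base locus of $E$ does not contain $V$. Moreover, by Serre vanishing,
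$$\operatorname{vol}_{X|V}(E)\ge\operatorname{vol}_{X|V}(H)=(H^d\cdot V)>0.\tag{7}$$

**Part (b).** Apply (a) to the constant sequence $D_j=D$. Every component $V$ of $\mathbf B_+(D)$ then has positive dimension and $\operatorname{vol}_{X|V}(D)=0$. Conversely, a positive-dimensional $V$ with $\operatorname{vol}_{X|V}(D)=0$ lies in $\mathbf B_+(D)$ by (7).

**Part (c).** Let $\xi\in U$ and let $\mu>1$ be rational. If $D'$ and $D''$ are $\mathbf Q$-divisors with classes close enough to $\xi$, then the class of $\mu D'-D''$ lies in $U$. Hence
$$0<\operatorname{vol}_{X|V}(D'')\le\mu^d\operatorname{vol}_{X|V}(D').$$
Letting $\mu\to1$, we see that $\operatorname{vol}_{X|V}(D')$ has a finite positive limit as the class of $D'$ tends to $\xi$. If instead $V$ is a component of $\mathbf B_+(\xi)$, the limit is $0$ by (a).

These two cases cover the set in (c). The limits are taken over all sequences of $\mathbf Q$-divisors whose classes tend to $\xi$, including constant sequences. They therefore define a continuous function on that set, which agrees with $\operatorname{vol}_{X|V}$ on $\mathbf Q$-divisors and has the stated zeros. ∎
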